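\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}

\title{Tight Lower Bounds for the Odds Problem\\ with Multiple Stoppings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An observer has $m$ chances to select the last success in a sequence of independent 0/1 random variables. Matsui and Ano bounded the probability of win from below when the probability $Q$ of no success is small. First, we remove this hypothesis and find the greatest lower bound for every value of the pair $(R,Q)$, where $R$ is the sum of the odds. The worst case is one variable followed by a Poisson stream. Next, we find the greatest lower bound in terms of $R$ alone, which extends Bruss' condition $R\geq 1$ to every $m$ with the best constant. Finally, we fix the number $N$ of variables. For large $N$ we determine the worst case exactly under the saturation condition that generalizes $R\ge1$, and we obtain the sharp term of order $1/N$ in the bound of Matsui and Ano.
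\end{abstract}

\section{Introduction.}

We study how small the optimal probability of win can be in the odds problem with multiple stoppings. The rules are the following.

\begin{quote}
Independent 0/1 random variables $\X=(X_1,\ldots,X_N)$ with known distributions are revealed one at a time. When a one (a {\em success}) appears, the observer may select it on the spot, but may do so at most $m$ times in all. The observer {\em wins} if the final success of the whole sequence is among those selected.
\end{quote}

\noindent
Let $W_m(\X)$, or simply $W_m$, be the maximum probability of win. We write $p_i=\mathbb{P}[X_i=1]\in[0,1)$, $q_i=1-p_i$, $r_i=p_i/q_i$, and
\[
R=\sum_{i=1}^N r_i,\qquad Q=\prod_{i=1}^N q_i .
\]

Bruss~\cite{B00} solved the case $m=1$, and proved in~\cite{B03} that $R\ge1$ implies $W_1\geq e^{-1}$. Allaart and Islas~\cite{AI} raised this bound to $(1+1/N)^{-N}$, which is attained. Further bounds for one stopping are due to Grau Ribas~\cite{GR} and to Kabaeva, Logachov and Yambartsev~\cite{KLY}.

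Multiple stoppings were studied for the secretary problem by Gilbert and Mosteller~\cite{GM}. For general odds, Ano, Kakinuma and Miyoshi~\cite{AKM} found an optimal threshold strategy and the asymptotic bound $e^{-1}+e^{-3/2}$ for $m=2$. Matsui and Ano~\cite{MA} constructed positive rationals $\lambda_1=1$, $\lambda_2=1/2$, $\lambda_3=11/24,\ldots$ and proved, with $\Lambda_k=\lambda_1+\cdots+\lambda_k$, that
\begin{equation}\label{MAbound}
Q<e^{-\Lambda_m}\quad\Longrightarrow\quad W_m\geq V_m:=\sum_{k=1}^m e^{-\Lambda_k}.
\end{equation}
They also showed that $V_m$ is the limiting value of the secretary problem. Recently Ano~\cite{A26} reproved the lower bound by a Poisson embedding, and Grau Ribas and S\'anchez Gal\'an~\cite{GS} computed the term of order $1/N$ for the secretary problem.

The bound~(\ref{MAbound}) says nothing when $Q$ is larger. Unlike the bounds for $m=1$, it uses neither $R$ nor $N$. We answer three questions that it leaves open. The answers involve the functions
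\begin{equation}\label{gamma}
\gamma_0(t)=1,\qquad \gamma_k(t)=\min\Bigl\{1,\int_0^t\gamma_{k-1}(\xi)\,d\xi\Bigr\},\qquad
v_k(t)=\int_0^t e^{-\xi}(1-\gamma_k(\xi))\,d\xi .
\end{equation}
The number $v_m(t)$ is the probability of win when the successes form a Poisson stream with mean $t$, and it equals $V_m$ for $t\geq\Lambda_m$.

\smallskip\noindent
(Q1) What is the greatest lower bound for arbitrary given values of $R$ and $Q$?

There are unique $x,a\geq0$ with $x+a=R$ and $e^{-x}/(1+a)=Q$. Theorem~\ref{main} states that
\[
W_m\ \geq\ v_m(x)+\frac{a}{1+a}\,e^{-x}\bigl(1-\gamma_m(x)\bigr)
\]
for every sequence, and that this is tight for every $m$ and every possible pair $(R,Q)$. It contains~(\ref{MAbound}) as a special case.

\smallskip\noindent
(Q2) What replaces Bruss' condition $R\geq1$ when $m\geq2$?

Theorem~\ref{sumodds} shows that the greatest lower bound for a given $R$ is $\min\{R/(1+R),\,v_m(R)\}$. Hence the sum of the odds guarantees $W_m\geq V_m$ exactly when $R\geq\max\{\Lambda_m,\,V_m/(1-V_m)\}$. For $m=2$ this reads $R\geq3/2$. For $m=3$ the natural guess $R\geq 47/24$ is false, and the correct constant is about $2.7328$.

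\smallskip\noindent
(Q3) How much larger than $V_m$ must the probability of win be when $N$ is finite?

Under the hypothesis of~(\ref{MAbound}), the greatest lower bound is $V_m+\kappa_m/N+O(N^{-2})$ with an explicit $\kappa_m>0$ (Theorem~\ref{rate}). This follows from an extension of the Allaart--Islas theorem to $m$ stoppings. We describe a worst sequence for every $N\geq m$ (Theorem~\ref{structure}) and give its exact value for large $N$ (Theorem~\ref{exact}). We also show that this formula does not hold for all $N\geq m$ (Theorem~\ref{fails}).

\section{Recurrence Relations and the Poisson Model.}

This section collects the dynamic programming facts that we need. The discrete recurrences are those of~\cite{AKM} in a different notation. The use of a Poisson model for lower bounds appears in~\cite{A26}.

We read the sequence from its end, and put
\[
\rho_n=r_{N+1-n},\qquad t_n=\sum_{i=1}^n\ln(1+\rho_i),
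\]
so that $Q=e^{-t_N}$. Let $w_k(n)$ be the maximum probability of win with $k$ stoppings on the last $n$ variables, and let $U_k(n)=e^{t_n}w_k(n)$. For a vector $U=(U_0,U_1,\ldots)$ with $U_0=0$, define
\[
(AU)_0=0,\qquad (AU)_k=\max\{U_k,\,1+U_{k-1}\},\qquad T_rU=U+rAU .
\]
Passing a success at the $n$-th variable from the end is worth $w_k(n-1)$. Selecting it is worth $e^{-t_{n-1}}+w_{k-1}(n-1)$. Therefore
\[
U(0)=0,\qquad U(n)=T_{\rho_n}U(n-1),\qquad W_m=Q\,U_m(N).
\]
The maps $A$ and $T_r$ preserve the coordinatewise order.

Put $D_k=U_k-U_{k-1}$, $g_k=\min\{1,D_k\}$ and $g_0=1$. Then $(AU)_k=U_k+1-g_k$ for all $k\geq0$. Thus the $n$-th step adds $\rho_n(D_k-g_k+g_{k-1})$ to $D_k$, and we obtain
\begin{align}
g_k(n)&=\min\Bigl\{1,\ \sum_{i=1}^n\rho_i\,g_{k-1}(i-1)\Bigr\},\label{grec}\\
w_k(n)&=w_k(n-1)+\frac{\rho_n}{1+\rho_n}\,e^{-t_{n-1}}\bigl(1-g_k(n-1)\bigr).\label{wrec}
\end{align}
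By induction, $g_k(n)$ is nondecreasing in $n$ and nonincreasing in $k$. It vanishes for $n<k$, and it is positive for $n\geq k$ if all the odds are positive. Define the thresholds
\[
\tau_k=\min\{n\mid g_k(n)=1\},
\]
with $\tau_k=\infty$ if there is no such $n$. For $n\leq\tau_k$, $D_k(n)$ equals the sum in~(\ref{grec}). For $n\geq\tau_k$, both $w_k(n)$ and $e^{-t_n}D_k(n)$ are constant.

The Poisson model is the solution of $u'(t)=Au(t)$ with $u(0)=0$. With $d_k=u_k-u_{k-1}$, the same calculation shows that $\min\{1,d_k\}=\gamma_k$ and $e^{-t}u_k=v_k$, where $\gamma_k$ and $v_k$ are given by~(\ref{gamma}). Each $\gamma_k$ is nondecreasing and positive on $(0,\infty)$. Also $\gamma_k\leq\gamma_{k-1}$, and $\gamma_k(t)=t^k/k!$ on $[0,1]$. Hence $\gamma_k$ first reaches $1$ at a finite time, and these times increase strictly with $k$.

We check that these times are the $\Lambda_k$. For $s=(s_1,\ldots,s_m)$ and $\eps=(\eps_1,\ldots,\eps_m)$, define polynomials $\alpha_{k,j}=\alpha_{k,j}(s,\eps)$ by $\alpha_{k,0}=0$ and
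\begin{equation}\label{alpha}
\alpha_{k,j}=\beta_{k-j+1}(s_j,\eps_j)+\sum_{b=0}^{k-j}\beta_b(s_j,\eps_j)\,\alpha_{k-b,j-1}\qquad(k\geq j\geq 1),
\end{equation}
where $\beta_b(s_j,\eps_j)=(s_j^b/b!)\prod_{i=0}^{b-1}(1-i\eps_j)$. We have $\alpha_{k,k}=s_k+\alpha_{k,k-1}$, and the last term involves only $s_1,\ldots,s_{k-1}$ and $\eps$. So the system
\begin{equation}\label{system}
\alpha_{k,k}(s,\eps)=1\qquad(k=1,\ldots,m)
\end{equation}
has a unique solution $s=\lambda(\eps)$, which is polynomial in $\eps$. By~\cite[Appendix, Algorithm~A]{MA}, the vector $\lambda=\lambda(0)$ is the one in~(\ref{MAbound}).

Between the times at which $\gamma_{j-1}$ and $\gamma_j$ reach $1$, we have $d_j'=1$ and $d_k'=d_{k-1}$ for $k>j$. Taylor's formula on this interval is~(\ref{alpha}) with $\eps=0$. So the lengths of these intervals solve~(\ref{system}) with $\eps=0$, and $\gamma_k$ reaches $1$ at $\Lambda_k$. For $t\geq\Lambda_k$ it follows that $d_k(t)=e^{t-\Lambda_k}$ and $v_k(t)=V_k$.

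We use two comparisons between the discrete and the Poisson model. First, for $h=\ln(1+r)$, a direct calculation gives
\begin{equation}\label{subdiv}
(T_ru(t))_k-u_k(t+h)=e^{t+h}\int_t^{t+h}e^{-\xi}\bigl(\gamma_k(\xi)-\gamma_k(t)\bigr)\,d\xi\ \geq0 .
\end{equation}
This is the Poisson form of the subdivision lemma of~\cite{MA}. Second, if $t_n$ is bounded by a constant, then
\begin{equation}\label{euler}
\max_{k\leq m}|U_k(n)-u_k(t_n)|=O\Bigl(\sum_{i=1}^n\rho_i^2\Bigr).
\end{equation}
Indeed, each $\gamma_k$ is Lipschitz, so the error~(\ref{subdiv}) of the $i$-th step is $O(\rho_i^2)$. The map $T_r$ is $(1+r)$-Lipschitz in the maximum norm, so the later steps multiply this error by at most $e^{t_n}$.

\section{Lower Bounds.}

Let $\phi(t)=t-\ln(1+t)$. This function increases strictly on $[0,\infty)$, and $\phi(a)+\phi(r)\leq\phi(a+r)$ because $1+a+r\leq(1+a)(1+r)$. Since $R+\ln Q=\sum_i\phi(r_i)\in[0,\phi(R)]$, there are unique $x,a\geq0$ such that
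\begin{equation}\label{xa}
\phi(a)=R+\ln Q,\qquad x=R-a .
\end{equation}
Equivalently, $x+a=R$ and $e^{-x}/(1+a)=Q$. For $R>0$ we always have $e^{-R}<Q\leq1/(1+R)$. Define
\[
F_m(x,a)=\frac{e^{-x}}{1+a}\,(T_au(x))_m=v_m(x)+\frac{a}{1+a}\,e^{-x}\bigl(1-\gamma_m(x)\bigr).
\]
This is the probability of win for one variable with odds $a$ followed by a Poisson stream with mean $x$.

For example, $F_1=QR$ when $x\leq1$, and $F_1=e^{-1}$ otherwise. For two stoppings,
\[
F_2(x,a)=\begin{cases}
Q\,\{x+x^2/2+a(1+x)\}&(0\leq x\leq1),\\
e^{-1}+Q\,(R-1/2)&(1\leq x\leq3/2),\\
e^{-1}+e^{-3/2}&(x\geq3/2).
\end{cases}
\]

The key step is that two adjacent variables can be merged into one, followed by some extra Poisson mass, without changing $R$ or $Q$ and without helping the observer.

\begin{lemma}\label{merge}
Let $x,a,r,b,y\geq0$ satisfy $b+y=a+r$ and $(1+b)e^y=(1+a)(1+r)$. Then $T_rT_au(x)\geq T_bu(x+y)$ in every coordinate.
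\end{lemma}

\begin{proof}
Fix $k\geq1$.

(i) Suppose that $x+y\geq\Lambda_k$. Put
\[
t=x+y+\ln(1+b)=x+\ln(1+a)+\ln(1+r).
\]
Two applications of~(\ref{subdiv}) give $T_rT_au(x)\geq u(t)$. Since $\gamma_k=1$ on $[x+y,\infty)$, the same formula gives $(T_bu(x+y))_k=u_k(t)$.

(ii) Suppose that $x+y<\Lambda_k$. Write $U=u(x)$ and $B=(AU)_{k-1}=u_{k-1}'(x)$. Using $(AZ)_k\geq1+Z_{k-1}$ for $Z=T_aU$ and for $Z=U$, we obtain
\begin{equation}\label{lhs}
(T_rT_aU)_k\geq U_k+(a+r)(1+U_{k-1})+arB .
\end{equation}
The function
\[
e^{-t}u_{k-1}'(t)=v_{k-1}(t)+e^{-t}(1-\gamma_{k-1}(t))
\]
is locally Lipschitz, with derivative $-e^{-t}\gamma_{k-1}'(t)\leq0$ almost everywhere. Hence $u_{k-1}'(x+\xi)\leq e^\xi B$, and so
\[
u_{k-1}(x+\xi)\leq U_{k-1}+(e^\xi-1)B\qquad(\xi\geq0).
\]
On $[x,x+y]$ we have $u_k'=(Au)_k=1+u_{k-1}$. Therefore
\begin{align*}
(T_bu(x+y))_k&=U_k+\int_0^y\bigl(1+u_{k-1}(x+\xi)\bigr)d\xi+b\bigl(1+u_{k-1}(x+y)\bigr)\\
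&\leq U_k+(b+y)(1+U_{k-1})+\bigl\{(1+b)e^y-1-b-y\bigr\}B .
\end{align*}
By hypothesis, $b+y=a+r$ and the expression in braces equals $ar$. The last line is thus the right side of~(\ref{lhs}).
\end{proof}

\begin{theorem}\label{main}
For every $m\geq1$ and every sequence $\X$,
\[
W_m(\X)\geq F_m(x,a),
\]
where $(x,a)$ is given by~{\rm(\ref{xa})}. Whenever $R>0$ and $e^{-R}<Q\leq1/(1+R)$, the number $F_m(x,a)$ is the infimum of $W_m$ over all finite sequences with these values of $R$ and $Q$.
\end{theorem}

By~(\ref{subdiv}), $F_m(x,a)\geq v_m(-\ln Q)$, with strict inequality when $a>0$ and $x<\Lambda_m$. Since $v_m(-\ln Q)=V_m$ for $Q\leq e^{-\Lambda_m}$, the theorem implies~(\ref{MAbound}). It also identifies all the pairs $(R,Q)$ that guarantee $W_m\geq V_m$, namely those with $F_m(x,a)\geq V_m$.

\begin{proof}
(i) Let $(x_n,a_n)$ be the pair~(\ref{xa}) for the last $n$ variables, with $x_0=a_0=0$. We prove $U(n)\geq T_{a_n}u(x_n)$ by induction on $n$. The case $n=0$ is trivial. We have
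\[
\phi(a_n)=\phi(a_{n-1})+\phi(\rho_n)\leq\phi(a_{n-1}+\rho_n).
\]
Hence $y:=x_n-x_{n-1}=a_{n-1}+\rho_n-a_n$ is nonnegative, and $(1+a_n)e^y=(1+a_{n-1})(1+\rho_n)$. The induction hypothesis and Lemma~\ref{merge} give
\[
U(n)=T_{\rho_n}U(n-1)\geq T_{\rho_n}T_{a_{n-1}}u(x_{n-1})\geq T_{a_n}u(x_n).
\]
Taking $n=N$ and multiplying by $Q$ proves the inequality.

(ii) For tightness, note that $a>0$, and put $G_n(\xi)=\phi(R-\xi)+n\phi(\xi/n)$. Then $G_n(x)\geq\phi(a)$, while $G_n(R)\leq R^2/(2n)<\phi(a)$ for large $n$. So $G_n(\xi_n)=\phi(a)$ for some $\xi_n\in[x,R)$. Since $n\phi(\xi_n/n)\to0$, we have $\xi_n\to x$. One variable with odds $R-\xi_n$, followed by $n$ variables with odds $\xi_n/n$, has exactly the given $R$ and $Q$. By~(\ref{euler}), its probability of win tends to $F_m(x,a)$.
\end{proof}

\section{Sum of the Odds.}

We now assume that only $R$ is known. With one stopping, the worst case is to spread the odds thinly. With more stoppings, the opposite extreme of a single variable can be worse. The next theorem shows that no intermediate case is worse than both.

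\begin{theorem}\label{sumodds}
For every $m\geq1$ and $R>0$, the infimum of $W_m$ over all sequences whose odds sum to $R$ is
\[
\min\Bigl\{\frac{R}{1+R},\ v_m(R)\Bigr\}.
\]
\end{theorem}

\begin{proof}
A single variable gives $R/(1+R)$. By~(\ref{euler}), $n$ variables with equal odds give $v_m(R)$ in the limit. By Theorem~\ref{main}, it remains to bound $f(x)=F_m(x,R-x)$ from below on $[0,R]$.

Let $x^*=\min\{R,\Lambda_m\}$. Then $f(0)=R/(1+R)$, and $f=v_m(R)$ on $[x^*,R]$. On $(0,x^*)$ we have $\gamma_m'=\gamma_{m-1}$, and with $a=R-x$ we find
\[
f'(x)=\frac{a\,e^{-x}}{(1+a)^2}\,\psi(x),\qquad
\psi(x)=1-\gamma_m(x)-(1+R-x)\gamma_{m-1}(x).
\]
The function $\psi$ is Lipschitz, and $\psi'(x)=-(1+R-x)\gamma_{m-1}'(x)\leq0$ almost everywhere. So $f'$ can change sign only from positive to negative. Hence the minimum of $f$ on $[0,x^*]$ is attained at an endpoint.
\end{proof}

Since $V_m<1$, and $v_m(R)<V_m$ for $R<\Lambda_m$, we obtain the exact analogue of Bruss' condition. Table~\ref{tab} lists the first constants.

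\begin{corollary}
The inequality $W_m\geq V_m$ holds for all sequences whose odds sum to $R$ if and only if
\[
R\geq R_m^*:=\max\Bigl\{\Lambda_m,\ \frac{V_m}{1-V_m}\Bigr\}.
\]
\end{corollary}

\begin{table}[h]
\caption{The critical sum of the odds, rounded to four decimals.}\label{tab}
\[
\begin{array}{c||c|c|c|c}
m&\Lambda_m&V_m&V_m/(1-V_m)&R_m^*\\ \hline
1&1&0.3679&0.5820&1\\
2&1.5&0.5910&1.4450&1.5\\
3&1.9583&0.7321&2.7328&2.7328\\
4&2.3967&0.8231&4.6536&4.6536\\
5&2.8230&0.8825&7.5143&7.5143
\end{array}
\]
\end{table}

\section{A Fixed Number of Variables.}

We call $\X$ {\em saturated} if $g_m(N)=1$, that is, if the $m$-th iterated sum of odds~(\ref{grec}) reaches one. For $m=1$ this is the condition $R\geq1$. By~(\ref{wrec}), placing further variables in front of a saturated sequence does not change $W_m$. For $N\geq m$, let
\[
c_{m,N}=\inf\{W_m(\X)\mid \X\mbox{ is saturated and has length }N\}.
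\]
Throughout this section, implied constants depend only on $m$.

We first find the shape of a worst sequence. The proof varies two coordinates at a time, in the manner of Hoeffding~\cite{H}.

\begin{theorem}\label{structure}
For every $N\geq m$, the infimum $c_{m,N}$ is attained by a sequence such that $\tau_m=N$, $D_m(N)=1$, $0<\rho_1\leq\cdots\leq\rho_N$, and $\rho_n=\rho_{n+1}$ unless $n\in\{\tau_1,\ldots,\tau_{m-1}\}$.
\end{theorem}

Thus the odds are nonincreasing in time and take at most $m$ values. For $m=1$ we recover the value $c_{1,N}=(1+1/N)^{-N}$ of~\cite{AI}.

\begin{proof}
Let
\[
Y=Q\,(AU(N))_m=\max\{w_m(N),\ w_{m-1}(N)+Q\}.
\]
This is the probability of win when a sure success is placed in front of $\X$, and $Y=W_m$ for saturated sequences. It suffices to find a minimizer of $Y$, among all sequences of length $N$, that has the stated properties.

As a maximum of finitely many polynomials, $Y$ is continuous in $(p_1,\ldots,p_N)\in[0,1]^N$. If $p_i=1$, then replacing $p_1,\ldots,p_i$ by zeros leaves $Y$ unchanged. So there are minimizers with finite odds. By compactness, we may choose among them one with the least $R$.

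(i) Fix $n<N$. Write $a=\rho_n$, $r=\rho_{n+1}$ and $P=(1+a)(1+r)$, and evaluate $U$ and $g$ at $n-1$. If $g_k=1$, then $U_k(n+1)=PU_k$. If $g_k<1$, then $U_k(n+1)=\max\{E_1,E_2\}$, where
\[
E_1=P\Bigl\{U_k+\frac{a}{1+a}(1-g_k)\Bigr\},\qquad
E_2=U_k+(P-1)(1+U_{k-1})-ar\,g_{k-1}.
\]
The maximum equals $E_2$ when $D_k(n)<1$.

Suppose that $a\neq r$, and move $a$ and $r$ slightly toward each other with $P$ fixed. Then $Q$ is unchanged, $a+r$ decreases strictly, and $ar$ increases. So $E_2$ does not increase. If $a>r$, neither does $E_1$. If $a<r$ and $n\notin\{\tau_1,\ldots,\tau_m\}$, then every $k\leq m$ with $g_k<1$ has $D_k(n)<1$, and this persists under a small move.

In both cases none of $U_1(n+1),\ldots,U_m(n+1)$ increases. Hence $Y$ does not increase while $R$ decreases, a contradiction. Thus $\rho_n\leq\rho_{n+1}$, with equality unless $n\in\{\tau_1,\ldots,\tau_m\}$.

(ii) If $\rho_1=0$, then (i) forces all the odds to vanish, and $Y=1$. But $m$ variables with odds $1$, padded with zeros, give $Y=1-2^{-m}$. So all the odds are positive. If $\tau_m<N$, then putting $\rho_N=0$ keeps $Y$ and lowers $R$. Hence $g_m(N-1)<1$. Also $g_{m-1}(N-1)>0$, because $N\geq m$.

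By~(\ref{wrec}), $w_m(N)$ is strictly increasing in $p_1$, while
\[
w_{m-1}(N)+Q=w_{m-1}(N-1)+e^{-t_{N-1}}\bigl(1-p_1g_{m-1}(N-1)\bigr)
\]
is strictly decreasing in $p_1$. Since $0<p_1<1$, the two are equal at the minimizer. This means that $D_m(N)=1$.
\end{proof}

Next, we compute the probability of win for sequences of this shape. Let $\bn=(n_1,\ldots,n_m)$ be a composition of $N$ into positive integers, and put $\eps_k=1/n_k$. For a positive vector $s$, the {\em block sequence} $\X(\bn,s)$ consists of $m$ blocks counted from the end. Its $k$-th block has $n_k$ variables with odds $s_k/n_k$. Define
\[
\theta_k=\alpha_{k,k}(s,\eps)-1,\qquad
\Psi(s,\eps)=\sum_{k=1}^m\alpha_{k,k}(s,\eps)\prod_{j=1}^k(1+s_j\eps_j)^{-1/\eps_j}.
\]
The function $\Psi$ extends analytically to a neighborhood of $(\lambda,0)$, and $\Psi(\lambda,0)=V_m$. The next lemma is a special case of the formula of~\cite{MA} for threshold strategies, together with a criterion for the blocks to match the thresholds.

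\begin{lemma}\label{block}
The sequence $\X(\bn,s)$ has $\tau_k=n_1+\cdots+n_k$ for all $k\leq m$ if and only if $0\leq\theta_k<s_k/n_k$ for all $k\leq m$. In that case it is saturated and $W_m=\Psi(s,\eps)$. The solution $s=\lambda(\eps)$ of~{\rm(\ref{system})} has entries in $(0,1]$, and so satisfies these conditions.
\end{lemma}

\begin{proof}
Put $N_j=n_1+\cdots+n_j$. Suppose that $\tau_i=N_i$ for $i<j$, and that $D_k(N_{j-1})=\alpha_{k,j-1}$ for $k\geq j$. Then $D_j(N_{j-1})=1+\theta_j-s_j$, and $D_j$ gains $s_j/n_j$ per step until it reaches $1$. So $\tau_j=N_j$ exactly when $0\leq\theta_j<s_j/n_j$.

In that case each step of block $j$ also adds $(s_j/n_j)D_{k-1}$ to $D_k$ for $k>j$. Since $\beta_b(s_j,\eps_j)=\binom{n_j}{b}(s_j/n_j)^b$, the binomial theorem gives $D_k(N_j)=\alpha_{k,j}$ for $k\geq j$. This completes an induction on $j$. Finally, $W_m=\sum_ke^{-t_{\tau_k}}D_k(\tau_k)=\Psi(s,\eps)$.

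We have $\lambda_1(\eps)=1$. Suppose that the first $k-1$ blocks have been built with the positive values $s_j=\lambda_j(\eps)$. Then
\[
\sum_{i\leq N_{k-1}}\rho_i\,g_{k-1}(i-1)<\sum_{i\leq N_{k-1}}\rho_i\,g_{k-2}(i-1)=1,
\]
where the term $i=k-1$ makes the inequality strict. The left side is $D_k(N_{k-1})=\alpha_{k,k-1}$. Hence $\lambda_k(\eps)=1-\alpha_{k,k-1}\in(0,1]$.
\end{proof}

Consequently $c_{m,N}\leq C(\bn)$ for every composition $\bn$, where
\[
C(\bn)=\Psi(\lambda(\eps),\eps)=\sum_{k=1}^m\ \prod_{j=1}^k\Bigl(1+\frac{\lambda_j(\eps)}{n_j}\Bigr)^{-n_j}.
\]
This is a finite version of $V_m$. For example, when $m=2$,
\[
C(n_1,n_2)=\Bigl(1+\frac1{n_1}\Bigr)^{-n_1}\Bigl\{1+\Bigl(1+\frac{n_1+1}{2n_1n_2}\Bigr)^{-n_2}\Bigr\}.
\]

We need two more lemmas, which are proved in the appendix.

\begin{lemma}\label{hessian}
At $s=\lambda$, the gradient of $\Psi(\cdot,0)$ vanishes and its Hessian is negative definite.
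\end{lemma}

\begin{lemma}\label{gain}
Let $\X$ have length $N$ and $Q\leq e^{-\Lambda_m}$. Put $h_n=\min\{t_n,\Lambda_m\}-\min\{t_{n-1},\Lambda_m\}$. Then
\[
W_m\geq V_m+\frac{\lambda_m^2e^{-\Lambda_m}}{2N}\qquad\mbox{and}\qquad W_m\geq V_m+c\sum_{n=1}^Nh_n^2,
\]
where $c>0$ depends only on $m$.
\end{lemma}

By Lemma~\ref{hessian}, we can define the positive constants
\[
\chi_k=-\frac{\lambda_k^2}{2}\,\frac{\partial^2\Psi}{\partial s_k^2}(\lambda,0),\qquad
\kappa_m=\Bigl(\sum_{k=1}^m\sqrt{\chi_k}\Bigr)^2 .
\]

\begin{theorem}\label{exact}
For every $m$ there is $N_0(m)$ such that
\[
c_{m,N}=\min_{n_1+\cdots+n_m=N}C(\bn)\qquad(N\geq N_0(m)).
\]
Moreover, $c_{m,N}=V_m+\kappa_m/N+O(N^{-2})$.
\end{theorem}

The first values are $\kappa_1=1/(2e)\approx0.184$, $\kappa_2=\frac12(e^{-1/2}+\frac12e^{-3/4})^2\approx0.355$ and $\kappa_3\approx0.455$. The coefficients of $1/N$ for the secretary problem, which~\cite{GS} also expresses through diagonal second derivatives, are about $0.316$, $0.513$ and $0.636$. So in these cases the secretary problem is not the worst case at order $1/N$.

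\begin{proof}
For each $N$, take the sequence of Theorem~\ref{structure}, and let $N\to\infty$.

(i) We first show that it is a block sequence with $(s,\eps)\to(\lambda,0)$. Compositions with nearly equal parts give $\limsup c_{m,N}\leq V_m$. Place a variable with large odds in front of the sequence. This does not change $W_m$, and Lemma~\ref{gain} then gives $\sum_{n\leq N+1}h_n^2\to0$.

Let $n^*\leq N$ be the last index with $t_{n^*}\leq\Lambda_m$. Then $t_{n^*}\to\Lambda_m$ and $\sum_{n\leq n^*}\rho_n^2\to0$. By~(\ref{euler}), $g_m(n^*)\to1$. From~(\ref{grec}) we get
\[
1=D_m(N)\geq g_m(n^*)\Bigl(1+\sum_{n>n^*}\rho_n\Bigr),
\]
so $\sum_{n>n^*}\rho_n\to0$. Thus $\sum_n\rho_n^2\to0$, and~(\ref{euler}) shows that $D_k(n)-d_k(t_n)\to0$ uniformly in $n$.

Since $d_k$ increases strictly and $d_k(\Lambda_k)=1$, it follows that $t_{\tau_k}\to\Lambda_k$. With $\tau_0=0$, we conclude that $n_k:=\tau_k-\tau_{k-1}\to\infty$, and that the sequence is $\X(\bn,s)$ with $s\to\lambda$.

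(ii) For fixed $\eps$, the map $s\mapsto\theta$ is triangular with unit diagonal, and its inverse is polynomial in $(\theta,\eps)$. Regard $\Psi$ as a function of $(\theta,\eps)$. By Lemma~\ref{hessian}, $\partial^2\Psi/\partial\theta_k^2<0$ at $(0,0)$ for every $k$. By continuity, this also holds at our sequence when $N$ is large.

Suppose that $\theta_k>0$ for some $k$. Change $\theta_k$ slightly in either direction, keeping $\bn$ and the other $\theta_j$ fixed. The conditions $0\leq\theta_j<s_j/n_j$ of Lemma~\ref{block} persist. So the new sequence is saturated, and its probability of win is $\Psi$. By strict concavity, one of the two directions lowers this probability, which is a contradiction. Hence $\theta=0$ and $c_{m,N}=C(\bn)$.

(iii) As a function of $(s_k,\eps_k)$, $\Psi$ is a constant plus a linear combination of the functions $y_b=(1+s_k\eps_k)^{-1/\eps_k}\beta_b(s_k,\eps_k)$. At $\eps_k=0$,
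\[
\frac{\partial y_b}{\partial\eps_k}=\frac{s_k^2-b(b-1)}{2}\,y_b
=-\frac{s_k^2}{2}\Bigl(\frac{\partial^2y_b}{\partial s_k^2}+2\frac{\partial y_b}{\partial s_k}\Bigr).
\]
The gradient in $s$ vanishes at $(\lambda,0)$, so Taylor's formula gives
\[
C(\bn)=V_m+\sum_{k=1}^m\frac{\chi_k}{n_k}+O\Bigl(\sum_{k=1}^m n_k^{-2}\Bigr).
\]
Choosing $n_k=N\sqrt{\chi_k/\kappa_m}+O(1)$ yields $c_{m,N}\leq V_m+\kappa_m/N+O(N^{-2})$.

For the composition in (ii), all $n_k$ tend to infinity, so this upper bound forces $1/n_k=O(1/N)$. The Cauchy--Schwarz inequality $\sum_k\chi_k/n_k\geq\kappa_m/N$ now gives the matching lower bound.
\end{proof}

We return to the hypothesis of Matsui and Ano.

\begin{theorem}\label{rate}
Every sequence of length $N$ with $Q<e^{-\Lambda_m}$ satisfies $W_m\geq V_m+\lambda_m^2e^{-\Lambda_m}/(2N)$. The infimum of $W_m$ over these sequences is $V_m+\kappa_m/N+O(N^{-2})$.
\end{theorem}

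\begin{proof}
The first assertion is part of Lemma~\ref{gain}. Placing a variable with large odds in front of a worst saturated sequence of length $N-1$ shows that the infimum is at most $c_{m,N-1}$.

For the lower bound, we may assume that $W_m\leq V_m+(\kappa_m+1)/N$. Let $n$ be the first index with $t_n\geq\Lambda_m$. Lower $\rho_n$ until $t_n=\Lambda_m$, and put $\rho_{n+1}=\cdots=\rho_N=0$. By~(\ref{wrec}), this {\em truncation} does not increase $W_m$.

For the truncated sequence, Lemma~\ref{gain} gives $\sum_n\rho_n^2=O(1/N)$. By~(\ref{euler}), $1-g_m(N)=O(1/N)$. Place in front a variable with odds $(1-g_m(N))/g_{m-1}(N)=O(1/N)$. The resulting sequence is saturated, and by~(\ref{wrec}) its probability of win is larger by only $O(N^{-2})$. Hence $W_m\geq c_{m,N+1}-O(N^{-2})$, and Theorem~\ref{exact} finishes the proof.
\end{proof}

The formula of Theorem~\ref{exact} holds for all $N$ when $m=1$, and one might expect it to hold for all $N\geq m$ in general. The following theorem, proved in the appendix, shows that it does not.

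\begin{theorem}\label{fails}
There are infinitely many $j$ such that $c_{m,N}<\min_{\bn}C(\bn)$ for $m=4j+1$ and $N=5j+1$.
\end{theorem}

\section{Discussion.}

When the length of the sequence is unrestricted, Theorems~\ref{main} and~\ref{sumodds} give the exact worst case for every $m$, in terms of $(R,Q)$ and in terms of $R$ alone. When the length is fixed, our answer is complete only for $N\geq N_0(m)$, and the proof gives no explicit value of $N_0(m)$. For smaller $N$, Theorem~\ref{structure} reduces the problem to sequences with at most $m$ distinct odds, but we have no closed formula. We also have not determined the exact worst case when $N$, $R$ and $Q$ are all prescribed.

\section*{APPENDIX}

\begin{proof}[Proof of Lemma~\ref{hessian}]
Put $\eta=\min_{k\leq m}\lambda_k/3$ and $S_k=s_1+\cdots+s_k$, and assume that $|S_k-\Lambda_k|\leq\eta$ for all $k$. Define continuous functions by $z_0=0$, $z_k(0)=0$ and
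\[
z_k'=1+z_{k-1}\quad(t<S_k),\qquad z_k'=z_k\quad(t>S_k).
\]
The derivative of $z_k-z_{k-1}$ is $z_{k-1}-z_{k-2}$ before $S_{k-1}$. It is $1$ between $S_{k-1}$ and $S_k$, and $z_k-z_{k-1}$ after $S_k$. So $z_k-z_{k-1}$ equals $\alpha_{k,j}(s,0)$ at $t=S_j$ for $j\leq k$. It follows that $e^{-t}z_m(t)=\Psi(s,0)$ for $t\geq S_m$.

The differences $\delta_k=u_k-z_k$ satisfy
\[
\delta_k'=\delta_{k-1}+(d_k-1)^+\quad(t<S_k),\qquad
\delta_k'=\delta_k+(1-d_k)^+\quad(t>S_k).
\]
Hence they are nonnegative and nondecreasing. Between $S_k$ and $\Lambda_k$ we have $\delta_k'\geq|d_k-1|\geq|t-\Lambda_k|$. Thus $\delta_k(\Lambda_k+\eta)\geq(S_k-\Lambda_k)^2/2$.

For $k<m$, we have $\delta_{k+1}'\geq\delta_k$ on $(\Lambda_k+\eta,\Lambda_{k+1}-\eta)$, an interval of length at least $\eta$. So $\delta_{k+1}(\Lambda_{k+1}+\eta)\geq\eta\,\delta_k(\Lambda_k+\eta)$. Therefore, for every $k\leq m$,
\[
\Psi(\lambda,0)-\Psi(s,0)=e^{-\Lambda_m-\eta}\,\delta_m(\Lambda_m+\eta)
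\geq\tfrac12\,e^{-\Lambda_m-\eta}\,\eta^{m-k}(S_k-\Lambda_k)^2 .
\]
Since $\Psi$ is smooth, both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gain}]
The truncation described in the proof of Theorem~\ref{rate} keeps the $h_n$ and does not increase $W_m$. So we may assume that $t_N=\Lambda_m$. Put $\delta(n)=U(n)-u(t_n)$, so that $W_m-V_m=e^{-\Lambda_m}\delta_m(N)$. Put also
\[
I_k(n)=\int_{t_{n-1}}^{t_n}\bigl(\gamma_k(\xi)-\gamma_k(t_{n-1})\bigr)\,d\xi .
\]
By~(\ref{subdiv}) and the monotonicity of $A$, we have $\delta(n)\geq0$ and
\begin{equation}\label{deltarec}
\delta_k(n)\geq\delta_k(n-1)+I_k(n)+\rho_n\,\delta_{k-1}(n-1)\,\mathbf{1}\{t_{n-1}\leq\Lambda_k\}.
\end{equation}
The last term arises because $(Au(t))_k=1+u_{k-1}(t)$ for $t\leq\Lambda_k$. In particular, $\delta_k(n)$ is nondecreasing in $n$, and $\delta_m(N)\geq\sum_nI_m(n)$.

(i) The function $\gamma_m$ has slope $1$ on $[\Lambda_{m-1},\Lambda_m]$, where $\Lambda_0=0$. The points $t_n$ cut this interval into at most $N$ pieces, and a piece of length $h$ contributes at least $h^2/2$. The Cauchy--Schwarz inequality gives $\delta_m(N)\geq\lambda_m^2/(2N)$.

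(ii) Put $\eta=1/(8m)$. Since $\gamma_m$ is convex on $[0,\Lambda_m]$, we have $I_m(n)\geq\int_0^{h_n}\gamma_m$. If some $h_n\geq\eta$, this proves the second inequality, because $\sum_nh_n^2\leq\Lambda_m^2$.

Otherwise, let $n'$ be the first index with $t_{n'}\geq1/4$. Then
\[
\delta_m(N)\geq\tfrac12\gamma_{m-1}(1/4)\sum_{n>n'}h_n^2,\qquad
\delta_1(n')\geq\tfrac12\sum_{n\leq n'}h_n^2 .
\]
After $n'$, form $m-1$ consecutive groups of steps, each with $\eta\leq\sum h_n<2\eta$. All these steps have $t_n\leq1/2$. By~(\ref{deltarec}) and $\rho_n\geq h_n$, the value of $\delta_{k+1}$ at the end of the $k$-th group is at least $\eta$ times the value of $\delta_k$ at its start. Hence $\delta_m(N)\geq\eta^{m-1}\delta_1(n')$. Averaging the two lower bounds for $\delta_m(N)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fails}]
Put $z=5^{5/4}$ and $r_0=4/z$, and note that $r_0>1/2$.

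(i) Consider any sequence $\X(\bn,\lambda(\eps))$. Since $\lambda_k(\eps)\leq1$, every block with $n_k\geq2$ has odds at most $1/2$. These blocks contain at least $N-m=j$ variables. By~(\ref{grec}), $g_m(N)$ is at most the $m$-th elementary symmetric polynomial of the odds. Hence $1\leq z^{-m}\prod_n(1+z\rho_n)$. The numbers $\ell_n=\ln(1+z\rho_n)$ therefore satisfy
\[
\sum_n\ell_n\geq m\ln z\geq N\ln5 .
\]
Now $\ln(1+\rho_n)=\ln(e^{\ell_n}+z-1)-\ln z$ is an increasing and strictly convex function of $\ell_n$, with value $\ln(1+r_0)$ at $\ln5$. It lies above its tangent at $\ln5$. When $\rho_n\leq1/2$, it does so by at least an absolute constant $\eta>0$. Summing over $n$ gives $t_N\geq N\ln(1+r_0)+\eta j$.

With $N$ stoppings the observer wins whenever there is a success, so $U_N(N)=e^{t_N}-1$. By~(\ref{grec}), $D_k(N)\leq D_m(N)=1$ for $k>m$. Thus, for every composition $\bn$,
\begin{equation}\label{lossblock}
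1-C(\bn)=e^{-t_N}\Bigl(1+\sum_{k=m+1}^ND_k(N)\Bigr)\leq(j+1)\,e^{-\eta j}(1+r_0)^{-5j}.
\end{equation}

(ii) Fix $r>r_0$ with $(1+r)^5\leq e^{\eta/2}(1+r_0)^5$. Since $\binom{5L}{4L}^{1/L}\to5^5/4^4=r_0^{-4}$, we can fix $L$ such that $\binom{5L}{4L}r^{4L}\geq1$. Put $\sigma=(1+r)^{-5L}$, and consider variables with constant odds $r$. For these,
\[
g_k(n)=\min\{1,\ g_k(n-1)+r\,g_{k-1}(n-1)\}.
\]
If $g_k(n)\geq\sigma$, then induction on $i$ gives
\[
g_{k+b}(n+i)\geq\sigma\binom{i}{b}r^b\qquad(0\leq b\leq i\leq5L),
\]
because the right side never exceeds $1$. In particular, $g_{k+4L}(n+5L)\geq\sigma$. Starting from $g_0(0)=1$, we obtain $g_{4j}(5j)\geq\sigma$ for every multiple $j$ of $L$.

Place one variable with odds $1/\sigma$ in front of these $5j$ variables. The resulting sequence has length $N$ and is saturated. The observer loses when there is no success, so
\[
1-c_{m,N}\geq Q\geq\frac{\sigma}{1+\sigma}\,e^{-\eta j/2}(1+r_0)^{-5j}.
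\]
For all large multiples $j$ of $L$, this exceeds the right side of~(\ref{lossblock}).
\end{proof}

\end{document}
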